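\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{setup*}{Setup}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\NS}{\operatorname{NS}}

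\title[Higher Brill-Noether Loci on Abelian Surfaces]{Nonemptiness and Codimension of Higher Brill-Noether Loci on Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,H)$ be a polarized abelian surface of any Picard rank. For every Mukai vector $\bv$ of positive degree and every $k$, we give a necessary and sufficient condition for the existence of a semistable sheaf of class $\bv$ with at least $k$ sections. In Picard rank 1, we also show that if $\bv=(r,mH,\chi)$ has $r\geq\max\{k,(k-1)m\}$ and $\chi\leq -4(k-1)$, then these sheaves form a locus of the expected codimension $k(k-\chi)$, which is irreducible if $\chi<0$. The bound on the slope is optimal whenever $H^2\geq 2k$.
\end{abstract}

\maketitle

\section{Introduction}
The Brill-Noether loci of a moduli space of sheaves record how the number of global sections jumps. The first two questions about them are when they are nonempty and what their codimension is (see \cite{CHN} for a survey of the case of surfaces). We study both questions on complex abelian surfaces.

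\begin{defn}
Let $(X,H)$ be a polarized abelian surface and let $\bv=(r,\xi,\chi)$ be a Mukai vector. Its \emph{degree} is $\deg\bv=\xi\cdot H$. Write $\M_X(\bv)$ for the stack of Gieseker semistable sheaves of class $\bv$. The \emph{$k$th Brill-Noether locus} is
\[
\B^k_X(\bv)=\{E\;|\;h^0(E)\geq k\}\subset\M_X(\bv).
\]
\end{defn}

Suppose that $\NS(X)=\ZZ H$. When $\xi=H$ and $\chi<0$, Bayer and Li \cite[Theorem 1.2]{BL} answered both questions for all $k$, following work of Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} in rank $0$. Their argument extends to surfaces on which $H^2$ divides the degree of every curve. When $\xi=mH$ is arbitrary and $\chi\leq 0$, Chien \cite{Ch} showed that $\B^1_X(\bv)$ is nonempty of codimension $1-\chi$. In higher Picard rank, the cohomology of the general sheaf is studied in \cite{CNY} and \cite{Y3}.

Our main theorem settles nonemptiness for all $k$, all Mukai vectors of positive degree, and all polarized abelian surfaces. Its statement needs two definitions. Call $\bw=(r,\xi,\chi)$ \emph{positive} if $\deg\bw>0$ and $\bw^2=\xi^2-2r\chi\geq0$. The rank $r$ may have either sign. Let $\hat X$ be the dual surface and $\hat\xi\in\NS(\hat X)$ the class dual to $\xi$. Let $\pi$ be the blow-up of $\hat X$ at the origin, with exceptional curve $Z$.

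\begin{defn}\label{defb}
Let $\bw=(r,\xi,\chi)$ be positive.
\begin{enumerate}
\item If $\chi\neq0$, then $b(\bw)$ is the largest integer $k$ such that
\[
k(k-\chi)+\bar k\,(|\chi|-\bar k)\leq\bw^2,
\]
where $\bar k$ is the remainder of $k$ on division by $|\chi|$.
\item If $\chi=0$, then $b(\bw)$ is the largest integer $k$ such that the numerical class $\pi^*\hat\xi-kZ$ contains a connected effective divisor.
\end{enumerate}
\end{defn}

The inequality in (1) is the one in \cite{BL} and \cite{KLM}. In (2), the class $\hat\xi$ is ample or a multiple of an elliptic curve. It therefore contains a connected curve through the origin, and $b(\bw)\geq1$.

\begin{defn}\label{defadm}
A \emph{decomposition} of $\bv$ is an expression $\bv=\bv_1+\dots+\bv_s$ with all $\bv_i$ positive. For $\bw=(r,\xi,\chi)$ put
\[
\lambda(\bw)=\left(\frac{\chi}{\deg\bw},\,\frac{-r}{\deg\bw}\right)\in\QQ^2,
\]
and number the terms so that $\lambda(\bv_1)\geq\dots\geq\lambda(\bv_s)$ lexicographically. The \emph{vertices} of the decomposition are the sums $\bv_1+\dots+\bv_p$ with $1\leq p<s$ and $\lambda(\bv_p)>\lambda(\bv_{p+1})$. The decomposition is \emph{admissible} if every vertex $\bw$ satisfies
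\[
\frac{\rk\bw}{\deg\bw}>\frac{\rk\bv}{\deg\bv}.
\]
\end{defn}

\begin{theorem}[Theorem \ref{formula}]\label{main1}
Let $(X,H)$ be any polarized abelian surface, let $\bv=(r,\xi,\chi)$ be a Mukai vector with $r\geq0$ and $\xi\cdot H>0$, and let $k\geq0$. Then $\B^k_X(\bv)$ is nonempty if and only if $\bv$ has an admissible decomposition $\bv=\bv_1+\dots+\bv_s$ with
\[
b(\bv_1)+\dots+b(\bv_s)\geq k.
\]
In particular, $\B^k_X(\bv)$ is nonempty whenever $\bv^2\geq0$ and $k\leq b(\bv)$.
\end{theorem}

\begin{remark}
We do not assume that $\bv$ is primitive or that $H$ is general. When both hold, the sheaves in the theorem are stable. The last assertion says that the Bayer-Li inequality is sufficient for every $c_1$ of positive degree on every abelian surface. It is not necessary in general (Example \ref{ex1}). Each $\bv$ has only finitely many admissible decompositions (Remark \ref{finite}).
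\end{remark}

Our second theorem extends the codimension statement of \cite{Ch} to all $k$.

\begin{theorem}[Section \ref{codim} and Proposition \ref{sharp}]\label{main2}
Suppose that $\NS(X)=\ZZ H$. Let $\bv=(r,mH,\chi)$ with $m\geq1$, and let $1\leq k\leq r$.
\begin{enumerate}
\item If $r\geq(k-1)m$ and $\chi\leq-4(k-1)$, then $\B^k_X(\bv)$ is nonempty of pure codimension $k(k-\chi)$. If moreover $\chi<0$, it is irreducible and its general member is stable.
\item If $r<(k-1)m$ and $H^2\geq2k$, then for all $\chi\ll0$ the locus $\B^k_X(\bv)$ has a component of codimension less than $k(k-\chi)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=1$, the hypotheses of (1) are exactly those of \cite{Ch}, and irreducibility is an additional conclusion. We do not determine $\dim\B^k_X(\bv)$ outside the range of (1), and we do not claim that the constant $4$ is optimal. We also give no closed formula for the invariant in Definition \ref{defb}(2). That invariant cannot be left out of Theorem \ref{main1}: if $\NS(X)=\ZZ H$, then $(r,H,0)$ has only the trivial decomposition, so the maximal number of sections is the maximal multiplicity of a curve of class $\hat H$.
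\end{remark}

\subsection*{Strategy}
As in \cite{CNY}, \cite{Y3} and \cite{Ch}, we use a ray of stability conditions $\sigma_t$ which gives Gieseker stability on $X$ for $t\gg0$ and on $\hat X$ for $t\ll1$. On $\hat X$, sections become a local invariant at the origin, and this is where $b$ comes from. Decreasing $t$ breaks a sheaf into pieces, which bounds its number of sections from above. Bounds of this kind are used on K3 surfaces in \cite{FL}, and the induction on the degree follows \cite{Ch}.

The new step goes in the opposite direction: \emph{the maximal number of sections never drops as $t$ increases} (Proposition \ref{monotone}). If an object is destabilized at a wall, we translate its destabilizing subobject and glue the two pieces in the reverse order. As the translation varies, the extension groups form a sheaf of positive degree on $X$, whereas the obstructions to lifting sections form a trivial bundle. Hence some nonsplit extension keeps every section. Reversing a destabilizing sequence is the idea behind Langton's argument \cite{La}, and the sheaf of extension groups is a version of the skew Pontryagin product of \cite{Pa}.

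\subsection*{Organization}
Section \ref{prelim} collects the results that we quote. Theorem \ref{main1} is proved in Section \ref{nonempty}, and Theorem \ref{main2}(1) in Section \ref{codim}. Section \ref{examples} contains examples and the proof of Theorem \ref{main2}(2).

\section{Preliminaries}\label{prelim}

\subsection{Moduli of sheaves}
The Mukai vector of $E\in\mathrm D^b(X)$ is $\bv(E)=\operatorname{ch}(E)$. The pairing
\[
\langle(r,\xi,\chi),(r',\xi',\chi')\rangle=\xi\cdot\xi'-r\chi'-r'\chi
\]
satisfies $\langle\bv(E),\bv(F)\rangle=-\chi(E,F)$. Dimensions of moduli are always dimensions of stacks, and $\dim\emptyset=-\infty$.

\begin{theorem}\label{sheaves}
Let $\bu$ be a Mukai vector of positive rank on a polarized abelian surface.
\begin{enumerate}
\item (Bogomolov's inequality and \cite{Y1}) A $\mu$-semistable torsion-free sheaf of class $\bu$ exists if and only if $\bu^2\geq0$.
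\item (\cite[Lemma 3.8]{KY}, \cite[Lemma 5.3.2]{MYY}; see also \cite[Section 4.4]{Ch}) In Picard rank 1, the stack of such sheaves has dimension $\bu^2+1$ if $\bu^2>0$, and dimension $\ell$ if $\bu$ is $\ell$ times a primitive isotropic vector.
\item (\cite[Theorem 3.18]{Y2}, \cite[Proposition 3.5]{KY}) In Picard rank 1, if $\bu^2>0$, then $\M_X(\bu)$ is irreducible of dimension $\bu^2+1$. It contains $\mu$-stable sheaves unless $\bu=(a,0,-1)e^\eta$ with $a\geq2$ and $\eta\in\NS(X)$.
\end{enumerate}
The dimension formula in (3) also holds in rank $0$ \cite[Lemma 5.3.2]{MYY}.
\end{theorem}

Existence in (1) is usually stated for a general polarization. It follows for all polarizations because $\mu$-semistability passes to the closure of a chamber.

\subsection{Bridgeland stability}
Let $\mathrm{Coh}^0(X)$ be the tilt of $\mathrm{Coh}(X)$ at slope $0$. It is generated by torsion sheaves, $\mu$-semistable sheaves of positive degree, and shifts $F[1]$ of $\mu$-semistable sheaves of degree $\leq0$. For $t>0$, the slope function
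\[
\nu_t(r,\xi,\chi)=\frac{\chi-tr}{\xi\cdot H},
\]
taken to be $+\infty$ in degree $0$, defines a stability condition $\sigma_t$ with this heart. It is the condition $\sigma_{(0,\omega)}$ of \cite{Br}, where $\omega$ is the positive multiple of $H$ with $\omega^2=2t$. It is invariant under the translations $\tau_x$ of $X$.

For $\deg\bv>0$, let $\M_t(\bv)$ be the stack of $\sigma_t$-semistable objects of class $\bv$ in $\mathrm{Coh}^0(X)$. It is an open substack of finite type in the stack of complexes \cite{To}. Its objects have $H^i(E)=0$ for $i\neq0,1$, because $\Oc_X[1]$ lies in the heart and has slope $+\infty$.

\begin{theorem}\label{bridgeland}
Let $\bv=(r,\xi,\chi)$ have positive degree.
\begin{enumerate}
\item (\cite[Section 9]{Br}) For a fixed object, stability is open and semistability is closed in $t$. The stack $\M_t(\bv)$ is locally constant away from a discrete set of walls. For fixed $t$, the subobjects of slope $\nu_t(\bv)$ of objects of $\M_t(\bv)$ have finitely many classes. If $t'$ is close to $t$, the $\sigma_{t'}$-Harder-Narasimhan factors of all objects of $\M_t(\bv)$ are $\sigma_t$-semistable of slope $\nu_t(\bv)$.
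\item (\cite[Section 14]{Br}, \cite{MYY}) If $r\geq0$, then $\M_t(\bv)=\M_X(\bv)$ for $t\gg0$.
\item (\cite{Ma}) The functor $\DD=\mathbf R\mathcal Hom(-,\Oc_X)[1]$ identifies $\M_t(r,\xi,\chi)$ with $\M_t(-r,\xi,-\chi)$.
\end{enumerate}
\end{theorem}

Serre duality and Definition \ref{defb} give, for $E\in\M_t(\bv)$ and for positive $\bv$ respectively,
\begin{equation}\label{duality}
h^0(\DD E)=h^0(E)-\chi,\qquad b(-r,\xi,-\chi)=b(r,\xi,\chi)-\chi.
\end{equation}

\subsection{Fourier-Mukai transforms}
Let $\Phi:\mathrm D^b(X)\to\mathrm D^b(\hat X)$ be Mukai's equivalence \cite{Mu} whose kernel is the dual Poincar\'e bundle. The functor $\Phi[1]$ sends $\bv=(r,\xi,\chi)$ to $\hat\bv=(-\chi,\hat\xi,-r)$. It sends $\Oc_X$ to $\CC_0[-1]$, where $\CC_0$ is the skyscraper sheaf at the origin. We polarize $\hat X$ by $\hat H$.

\begin{theorem}[{\cite[Theorem 3.8 and Proposition 5.14]{YY}}]\label{FM}
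If $\deg\bv>0$ and $\chi\leq0$, then $\Phi[1]$ induces an isomorphism $\M_t(\bv)\cong\M_{\hat X}(\hat\bv)$ for $0<t\ll1$.
\end{theorem}

By this theorem and duality, $\M_t(\bv)$ is independent of $t$ for $0<t\ll1$, whatever the sign of $\chi$. We denote it by $\M_0(\bv)$. For $t\geq0$ we put
\[
\B^k_t(\bv)=\{E\in\M_t(\bv)\;|\;h^0(E)\geq k\},\qquad h_t(\bv)=\max\{h^0(E)\;|\;E\in\M_t(\bv)\},
\]
with $h_t(\bv)=-\infty$ if the stack is empty.

For a pure sheaf $G$ of positive dimension on $\hat X$, write $e(G)=\ext^1(\CC_0,G)$. If $G=\Phi[1](E)$, then $e(G)=h^0(E)$. Serre duality and Riemann-Roch give
\begin{equation}\label{generators}
\hom(G,\CC_0)=\ext^2(\CC_0,G)=e(G)+\rk G.
\end{equation}
For an exact sequence $0\to A\to G\to B\to0$ of such sheaves,
\begin{equation}\label{connecting}
e(G)=e(A)+\dim\ker\big(\Ext^1(\CC_0,B)\to\Ext^2(\CC_0,A)\big),
\end{equation}
and the connecting map depends linearly on the extension class.

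\subsection{Elementary modifications}
This subsection is the Fourier-Mukai transform of the induction in \cite[Section 4]{BL}. Let $G=G_0$ be a torsion-free sheaf of rank $a$ on $\hat X$. Let $G_i\subset G^{**}$ be the preimage of the socle of $G^{**}/G_{i-1}$ at the origin. Then $G_i/G_{i-1}\cong\CC_0^{n_i}$ with $n_i=e(G_{i-1})$, and for large $i$ the sheaf $G_i$ is locally free at the origin. We call $(n_1,n_2,\dots)$ the \emph{socle sequence} of $G$. Applying \eqref{generators} to $G_i$ gives
\begin{equation}\label{socle}
n_i\leq a+n_{i+1}.
\end{equation}

Let $f$ be the piecewise linear function on $[0,\infty)$ which interpolates $x(x+1)$ at the integers. It is increasing, and $f(x)\geq x(x+1)$. For $k=qa+\bar k$ with $0\leq\bar k<a$, put
\[
N(k,a)=\sum_{i\geq0}\max\{k-ia,0\}=a\tbinom{q+1}{2}+(q+1)\bar k.
\]
Then
\begin{equation}\label{Nf}
2aN(k,a)=k(k+a)+\bar k(a-\bar k)=a^2f(k/a).
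\end{equation}

\begin{lemma}\label{BLbound}
If $G$ is $\mu$-semistable of rank $a$, then $\bv(G)^2\geq2aN(e(G),a)$.
\end{lemma}
\begin{proof}
By \eqref{socle}, $N=\sum n_i$ is at least $N(e(G),a)$. For large $i$, the sheaf $G_i$ is $\mu$-semistable of class $\bv(G)+(0,0,N)$. Hence $\bv(G)^2-2aN\geq0$.
\end{proof}

\section{Proof of Nonemptiness}\label{nonempty}
In this section $(X,H)$ is an arbitrary polarized abelian surface.

\subsection{Reversing an extension}
We use the same construction in three settings. Each has a size $\rho$ and a slope $\theta$.
\begin{enumerate}
\item[(a)] Torsion-free $\mu$-semistable sheaves with a fixed value of $\mu$, with $\rho=\rk$ and $\theta=\chi/\rk$. Subobjects are subsheaves with the same $\mu$.
\item[(b)] Pure one-dimensional sheaves, with $\rho=\deg$ and $\theta=\chi/\deg$.
\item[(c)] The abelian category of $\sigma_t$-semistable objects with a fixed finite value of $\nu_t$, with $\rho=\deg$ and $\theta=-\rk/\deg$.
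\end{enumerate}
In (a) and (b), $\theta$-semistability is Gieseker semistability. For an object $E$, let $E'$ be the largest subobject of maximal slope $\theta$, let $E''=E/E'$, and put
\[
\iota(E)=(\theta(E'),\rho(E')),
\]
ordered lexicographically. The number $\theta(E')$ is at least $\theta(E)$ and has denominator at most $\rho(E)$. So $\iota$ attains a minimum on any nonempty set of objects of a fixed class.

\begin{lemma}\label{reverse}
Suppose that $E$ is not $\theta$-semistable. Let $F$ be $\theta$-semistable with $\bv(F)=\bv(E')$, and let $0\to E''\to\tilde E\to F\to0$ be a nonsplit extension. Then $\iota(\tilde E)<\iota(E)$.
\end{lemma}
\begin{proof}
Let $S\subset\tilde E$ be a nonzero subobject with $\theta(S)\geq\theta(E')$. Nonzero subobjects of $E''$ have slope less than $\theta(E')$, and those of $F$ have slope at most $\theta(E')$. Hence $S\cap E''=0$, and $S$ embeds in $F$ with $\theta(S)=\theta(F)$. If $\rho(S)=\rho(F)$, this embedding is an isomorphism and splits the extension. So $\rho(S)<\rho(E')$.
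\end{proof}

\subsection{The last chamber}

\begin{proposition}\label{lastchamber}
Let $\bw=(r,\xi,\chi)$ have positive degree.
\begin{enumerate}
\item If $E\in\M_0(\bw)$, then $\bw$ is positive. If moreover $\chi\neq0$ or $E$ is indecomposable, then $h^0(E)\leq b(\bw)$.
\item If $\bw$ is positive, then $h_0(\bw)\geq b(\bw)$.
\end{enumerate}
\end{proposition}

By \eqref{duality} we may assume that $\chi\leq0$. Theorem \ref{FM} then turns both parts into statements about $e(G)$ for $G\in\M_{\hat X}(\hat\bw)$.

\begin{proof}[Proof when $\chi=-a<0$]
Part (1) follows from Lemma \ref{BLbound} and \eqref{Nf}.

For (2), write $k=b(\bw)=qa+\bar k$. The vector $\hat\bw+(0,0,N(k,a))$ has nonnegative square, so it is the class of a $\mu$-semistable sheaf. After a translation, this sheaf is locally free at the origin. Replace its stalk there by the submodule $(\mathfrak m^{q+1})^{\oplus\bar k}\oplus(\mathfrak m^q)^{\oplus(a-\bar k)}$, where $\mathfrak m$ is the maximal ideal. The result is a $\mu$-semistable sheaf of class $\hat\bw$ with $e=k$.

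Among the $\mu$-semistable sheaves of class $\hat\bw$ with $e\geq k$, choose $G$ with $\iota(G)$ minimal. Suppose that $G$ is not Gieseker semistable. Write
\[
a'=\rk G',\qquad p'=e(G')/a',\qquad\Delta'=\bv(G')^2/a'^2,
\]
and similarly for $G''$. Put $\eta=c_1(G')/a'-c_1(G'')/a''$. We claim that
\begin{equation}\label{claim}
\Delta'+\Delta''-\eta^2>2p'(p''+1).
\end{equation}
Lemma \ref{BLbound} gives $\Delta'\geq f(p')$ and $\Delta''\geq f(p'')$.

Suppose first that $\eta\neq0$. Since $\eta\cdot\hat H=0$, we have $\eta^2<0$. The function $f(x)+f(y)-2x(y+1)$ is affine in each variable on each unit square, and at integer points it equals $(x-y)(x-y-1)\geq0$. So it is nonnegative, and \eqref{claim} follows.

Suppose next that $\eta=0$. Then $\theta(G')>\theta(G'')$ means $\Delta'<\Delta''$. Write $\Delta'=x(x+1)$ and $\Delta''=y(y+1)$ with $0\leq x<y$. Then $p'\leq x$ and $p''\leq y$, and $\Delta'+\Delta''-2x(y+1)=(y-x)(y-x+1)>0$. This proves \eqref{claim}.

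Consequently
\[
\ext^1(G',G'')\geq\langle\bv(G'),\bv(G'')\rangle=\tfrac12a'a''(\Delta'+\Delta''-\eta^2)>e(G')\,(e(G'')+a'').
\]
By \eqref{generators}, some nonsplit extension $0\to G''\to\tilde G\to G'\to0$ has zero connecting map. By \eqref{connecting}, $e(\tilde G)=e(G')+e(G'')\geq e(G)$. Lemma \ref{reverse} now contradicts the choice of $G$.
\end{proof}

\begin{proof}[Proof when $\chi=0$]
Here $G$ is pure of dimension one. Its Fitting support $D$ is an effective divisor of class $\hat\xi$, so $\bw^2=D^2\geq0$. By \eqref{generators}, $e(G)$ is the minimal number of generators of the stalk $M$ of $G$ at the origin. Choose local coordinates $x,y$ such that $x=0$ is not tangent to $D$. Then
\begin{equation}\label{ulrich}
e(G)=\dim M/\mathfrak mM\leq\dim M/xM=\mult_0D.
\end{equation}

To prove (1), let $G$ be indecomposable, so that $D$ is connected. We show that the effective divisor $\pi^*D-e(G)Z$ is connected. This is clear if the inequality in \eqref{ulrich} is strict, or if $0\notin D$. Otherwise the divisor is the strict transform $\tilde D$, and $yM\subset xM$. So $y/x$ acts on $M$, and $G$ is the pushforward of a sheaf with support $\tilde D$. As $G$ is indecomposable, $\tilde D$ is connected.

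To prove (2), let $k=b(\bw)$, and choose $D$ of class $\hat\xi$ such that $\pi^*D-kZ$ is effective and connected. For each component of $D$, repeated according to its multiplicity, push forward a line bundle from the normalization. For suitable degrees, the direct sum of these sheaves has class $\hat\bw$, and it has $e=\mult_0D\geq k$.

Among the pure sheaves of class $\hat\bw$ with Fitting support $D$ and $e\geq k$, choose $G$ with $\iota(G)$ minimal. Suppose that $G$ is not semistable, and let $D'$ and $D''$ be the Fitting supports of $G'$ and $G''$. By Lemma \ref{reverse}, it suffices to find a nonsplit extension $0\to G''\to\tilde G\to G'\to0$ with $e(\tilde G)\geq k$. Note that $e(G')+e(G'')\geq k$.

Suppose that $D'$ and $D''$ share a component. Then $\mathcal H=\mathcal Hom(G',G'')$ is a nonzero sheaf supported on a curve. Comparing slopes gives $H^0(\mathcal H\otimes P)=0$ for all $P\in\operatorname{Pic}^0(\hat X)$. If $H^1(\mathcal H)$ were zero, then $\chi(\mathcal H)=0$ and no twist $\mathcal H\otimes P$ would have cohomology. The Fourier-Mukai transform of $\mathcal H$ would vanish, which is impossible. A nonzero class in $H^1(\mathcal H)\subset\Ext^1(G',G'')$ gives a nonsplit but locally split extension, and this has $e(\tilde G)=e(G')+e(G'')$.

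Suppose that $D'$ and $D''$ share no component. Then $D'\cdot D''>0$ because $D$ is connected, and
\[
\ext^1(G',G'')\geq D'\cdot D''\geq\mult_0D'\cdot\mult_0D''\geq e(G')e(G'').
\]
If one of these inequalities is strict, some nonsplit extension has zero connecting map, and we are done. Otherwise $e(G')=\mult_0D'>0$ and $e(G'')=\mult_0D''>0$, and the strict transforms of $D'$ and $D''$ are disjoint. Since $\pi^*D-kZ$ is connected, this forces $k<e(G')+e(G'')$. Some nonsplit extension has connecting map vanishing on a given hyperplane of $\Ext^1(\CC_0,G')$. It has $e(\tilde G)\geq e(G')+e(G'')-1\geq k$.
\end{proof}

\subsection{Crossing walls without losing sections}

\begin{proposition}\label{monotone}
If $\deg\bv>0$, then $h_t(\bv)$ is a nondecreasing function of $t\geq0$.
\end{proposition}
\begin{proof}
Walls are discrete and $\M_{t-\epsilon}(\bv)\subset\M_t(\bv)$. So it suffices to show that $h_{t+\epsilon}(\bv)\geq h_t(\bv)$ for $t>0$ and small $\epsilon>0$. We may assume that $\M_t(\bv)\neq\emptyset$. We work in setting (c), with slope $\nu=\nu_t(\bv)$. On this category
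\begin{equation}\label{slopes}
\nu_{t+\epsilon}=\nu+\epsilon\theta\qquad\text{and}\qquad\chi/\deg=\nu-t\theta.
\end{equation}
By the first equation and Theorem \ref{bridgeland}(1), a $\theta$-semistable object of class $\bv$ lies in $\M_{t+\epsilon}(\bv)$. Among the $E\in\M_t(\bv)$ with $h^0(E)=h_t(\bv)$, choose one with $\iota(E)$ minimal. We suppose that $E$ is not $\theta$-semistable and derive a contradiction.

Write $\bv(E')=(r',\xi',\chi')$ and $\bv(E'')=(r'',\xi'',\chi'')$. Let $\alpha,p_1,p_2:X\times X\to X$ be the addition map and the two projections, and consider
\[
\mathcal K=\mathbf Rp_{2*}\mathbf R\mathcal Hom(\alpha^*E',p_1^*E'').
\]
Its derived fiber at $x$ is $\mathbf R\Hom(\tau_x^*E',E'')$. This has cohomology only in degrees $0,1,2$, by Serre duality and because both objects lie in the heart. Comparing values of $\theta$ gives $\Hom(\tau_x^*E',E'')=0$ for all $x$. So $\mathcal K$ is locally a complex of two vector bundles in degrees $1$ and $2$. In particular, $\mathcal N=\mathcal H^1(\mathcal K)$ is torsion-free or zero.

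The sheaf $\mathcal H^2(\mathcal K)$ is torsion. Indeed, at a point $x$ of its support we have $\Hom(E'',\tau_x^*E')\neq0$. Thus $S''\cong\tau_x^*S'$ for some Jordan-H\"older factors $S'$ of $E'$ and $S''$ of $E''$. Since $\deg S'>0$, the line bundle $\det S'$ is not translation invariant. So for each of the finitely many pairs $(S',S'')$, such $x$ lie in a proper closed subset of $X$.

The Grothendieck-Riemann-Roch theorem gives
\[
c_1(\mathcal K)=p_{2*}\big(\chi'\,\alpha^*[\mathrm{pt}]\cdot p_1^*\xi''-\chi''\,\alpha^*\xi'\cdot p_1^*[\mathrm{pt}]\big)=\chi'\xi''-\chi''\xi'.
\]
Since $\theta(E')>\theta(E'')$, the second equation in \eqref{slopes} gives $\chi'/\deg E'<\chi''/\deg E''$. Hence $\deg\mathcal K<0$, and
\[
\deg\mathcal N=\deg\mathcal H^2(\mathcal K)-\deg\mathcal K>0.
\]

A section of $E'$ pulls back to a map $\Oc_{X\times X}\to\alpha^*E'$, and so induces $\mathcal K\to\mathbf R\Gamma(E'')\otimes\Oc_X$. Taking $\mathcal H^1$, we obtain
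\[
\delta:\mathcal N\longrightarrow\Hom\big(H^0(E'),H^1(E'')\big)\otimes\Oc_X.
\]
At a general point $x$, the fiber of $\mathcal N$ is $\Ext^1(\tau_x^*E',E'')$, and $\delta$ sends an extension to its connecting map $H^0(\tau_x^*E')\to H^1(E'')$. A sheaf of positive degree does not embed in a trivial bundle. So $\ker\delta\neq0$, and it has positive rank because $\mathcal N$ is torsion-free. Thus for general $x$ there is a nonsplit extension
\[
0\to E''\to\tilde E\to\tau_x^*E'\to0
\]
with zero connecting map. It has $h^0(\tilde E)=h^0(E')+h^0(E'')\geq h^0(E)$. Lemma \ref{reverse} contradicts the choice of $E$.
\end{proof}

\subsection{Completing the argument}
For $t>0$, call a decomposition of $\bv$ \emph{$t$-admissible} if $\nu_t(\bw)\leq\nu_t(\bv)$ for every vertex $\bw$.

\begin{lemma}\label{combinatorics}
\leavevmode
\begin{enumerate}
\item A decomposition is admissible if and only if it is $t$-admissible for some $t$. If it is admissible and has a vertex, these $t$ form an interval $[t_0,\infty)$ with $t_0>0$, and $\nu_{t_0}(\bw)=\nu_{t_0}(\bv)$ for some vertex $\bw$.
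\item If a $t$-admissible decomposition has a vertex $\bw$ with $\nu_t(\bw)=\nu_t(\bv)$, then the induced decompositions of $\bw$ and $\bv-\bw$ are $t$-admissible.
\item If $\bu_1,\dots,\bu_n$ have the same slope $\nu_t$, then the union of $t$-admissible decompositions of the $\bu_j$ is a $t$-admissible decomposition of $\sum\bu_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The value of $\lambda$ on a sum is a weighted average of its values on the terms. So a vertex has $\lambda(\bw)-\lambda(\bv)=(A,-B)>(0,0)$, and $\nu_t(\bw)-\nu_t(\bv)=A-tB$. This is nonpositive for some $t>0$ exactly when $B>0$. In that case $A>0$, and it is nonpositive exactly for $t\geq A/B$. This proves (1).

The function $\chi-t\rk-\nu_t(\bv)\deg$ is additive. A decomposition is $t$-admissible exactly when this function is nonpositive on $\sum_{\lambda(\bv_i)\geq\lambda_0}\bv_i$ for every $\lambda_0\in\QQ^2$. Parts (2) and (3) follow.
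\end{proof}

\begin{theorem}\label{formula}
Let $\deg\bv>0$ and $t>0$. Then $h_t(\bv)$ is the maximum of $\sum b(\bv_i)$ over all $t$-admissible decompositions of $\bv$.
\end{theorem}
\begin{proof}
Let $E\in\M_t(\bv)$. We find a $t$-admissible decomposition with $h^0(E)\leq\sum b(\bv_i)$ by induction on $\deg\bv$. If $E$ is $\sigma_u$-stable for all $0<u\leq t$, the trivial decomposition works by Proposition \ref{lastchamber}(1). Otherwise $E$ is strictly $\sigma_u$-semistable for some $u\leq t$. Its Jordan-H\"older factors $E_j$ have smaller degree, and $h^0(E)\leq\sum h^0(E_j)$. Apply the inductive hypothesis to each $E_j$ at $u$. The union of the resulting decompositions is $t$-admissible by Lemma \ref{combinatorics}(3) and (1).

Conversely, take a $t$-admissible decomposition. We prove $h_t(\bv)\geq\sum b(\bv_i)$ by induction on the number of terms. If there is no vertex, all the $\bv_i$ have the same slope $\nu_t$. Propositions \ref{monotone} and \ref{lastchamber}(2) give $h_t(\bv_i)\geq b(\bv_i)$, and we take a direct sum. If there is a vertex, choose $t_0\leq t$ and $\bw$ as in Lemma \ref{combinatorics}(1). Then
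\[
h_t(\bv)\geq h_{t_0}(\bv)\geq h_{t_0}(\bw)+h_{t_0}(\bv-\bw)\geq\sum b(\bv_i).
\]
The first inequality is Proposition \ref{monotone}, and the second comes from a direct sum. The third is the inductive hypothesis, which applies by Lemma \ref{combinatorics}(2).
\end{proof}

Theorem \ref{main1} follows on taking $t\gg0$, by Theorem \ref{bridgeland}(2) and Lemma \ref{combinatorics}(1).

\begin{remark}\label{finite}
In the second half of the proof, $t_0$ is a wall for $\bv$, and $\bw$ is the class of a direct summand of an object of $\M_{t_0}(\bv)$. If there is no vertex, each $\bv_i$ is the class of a direct summand of an object of $\M_t(\bv)$. By Theorem \ref{bridgeland}(1) and induction on the degree, $\bv$ has finitely many $t$-admissible decompositions. If $\rk\bv\geq0$, the walls are bounded above, so $\bv$ has finitely many admissible decompositions.
\end{remark}

\section{Proof of Codimension}\label{codim}
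We now prove Theorem \ref{main2}(1). As in \cite{Ch}, we bound the sheaves that are destabilized before the last chamber and describe the others on $\hat X$. We treat all the walls at once, by means of admissible decompositions.

\begin{setup*}
In this section $\NS(X)=\ZZ H$ and $H^2=2d$. Then $\NS(\hat X)=\ZZ\hat H$ and $\hat H^2=2d$. We write Mukai vectors as $(r,mH,-a)$.
\end{setup*}

\subsection{Reduction to numerics}

\begin{proposition}\label{reduction}
Let $\deg\bv>0$, $t>0$ and $k\geq0$. Then
\[
\dim\big(\B^k_t(\bv)\setminus\M_0(\bv)\big)-\tfrac12\bv^2\leq\max\sum_i\big(\dim\B_0^{k_i}(\bv_i)-\tfrac12\bv_i^2\big).
\]
The maximum is over the $t$-admissible decompositions with at least one vertex and the integers $k_i\geq0$ with sum $k$.
\end{proposition}
\begin{proof}
We use induction on $\deg\bv$. An object in the locus on the left is semistable at some wall $u\leq t$ and unstable at $u-\epsilon$. Let $F_j$ be its $\sigma_{u-\epsilon}$-Harder-Narasimhan factors, of classes $\bu_j$. Then $F_j\in\B^{l_j}_{u-\epsilon}(\bu_j)$ for some $l_j\geq0$ with sum $k$. There are finitely many possibilities for $u$, the $\bu_j$ and the $l_j$, so we may fix them.

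For $i<j$ we have $\Ext^2(F_j,F_i)=\Hom(F_i,F_j)^*=0$. So the stack of filtrations with given factors has dimension $\sum_{i<j}\langle\bu_i,\bu_j\rangle=\frac12(\bv^2-\sum\bu_j^2)$ (compare \cite[Theorem 4.2]{NY}). Our objects therefore form a locus of dimension at most
\[
\tfrac12\bv^2+\sum_j\big(\dim\B^{l_j}_{u-\epsilon}(\bu_j)-\tfrac12\bu_j^2\big).
\]
On $\B^{l_j}_{u-\epsilon}(\bu_j)\cap\M_0(\bu_j)$ use the trivial decomposition, and on its complement use the inductive hypothesis. The union of the decompositions is $t$-admissible by Lemma \ref{combinatorics}. It has a vertex because the $\lambda(\bu_j)$ are distinct.
\end{proof}

\subsection{Dimensions in the last chamber}
Let $\bw=(r,mH,-a)$ with $m,a\geq1$. Consider the sheaves $G\in\M_{\hat X}(\hat\bw)$ with a given socle sequence $(n_i)$, and put $N=\sum n_i$. For large $i$, the sheaf $G_i$ is $\mu$-semistable of class $(a,m\hat H,N-r)$. By Theorem \ref{sheaves}(2), it moves in a stack of dimension $\bw^2-2aN+\delta$. Here $\delta=1$ unless this class is isotropic, in which case $\delta=\gcd(a,m,N-r)$.

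By \eqref{generators}, $G_{i-1}$ is determined by $G_i$ and a point of the Grassmannian $\mathrm{Gr}(n_i,a+n_{i+1})$. Hence the sheaves $G$ form a locus of dimension at most
\begin{equation}\label{stratum}
\bw^2+\delta-\gamma,
\end{equation}
where
\begin{equation}\label{gamma}
\gamma=aN+\sum_{i\geq1}n_i(n_i-n_{i+1})=n_1(n_1+a)+\sum_{i\geq1}n_{i+1}(a+n_{i+1}-n_i).
\end{equation}
The terms of the last sum are nonnegative by \eqref{socle}.

\begin{lemma}\label{lastdim}
Let $\bw=(r,mH,-a)$ with $m\geq1$ and $a\in\ZZ$. Let $k\geq0$ and suppose that $\B^k_0(\bw)\neq\emptyset$. Put $c=\bw^2+m-\dim\B^k_0(\bw)$. Then $c\geq0$, and the following hold.
\begin{enumerate}
\item If $a\neq0$, then $c\geq k(k+a)$.
\item If $a>0$, then $r\geq k-dm^2/a$.
\item If $a=0$ and $m=1$, then $c+2d-1>k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a>0$, part (1) follows from \eqref{stratum}, since $\delta\leq m$ and $n_1\geq k$. For $a<0$ it follows by \eqref{duality}, which also gives $c\geq0$. For $a=0$, we have $c\geq0$ by the last sentence of Theorem \ref{sheaves}. Part (2) is the inequality $\bw^2\geq2ak$, which follows from Lemma \ref{BLbound}.

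In (3) we may assume $k\geq1$. Every curve of class $\hat H$ is integral of arithmetic genus $d+1$. By \eqref{ulrich}, our sheaves are supported on curves of multiplicity at least $k$ at the origin. Let $T$ be the family of these curves. Their geometric genus $g$ satisfies $2\leq g\leq d+1-\binom k2$, so $k(k-1)\leq2d-2$.

A family of integral curves of geometric genus $g$ on an abelian surface has dimension at most $g$ \cite[Proposition 4.16]{DS}. The translates of the curves in $T$ form a family of dimension at least $\dim T+1$, so $\dim T\leq d-\binom k2$. The compactified Jacobian of each curve has dimension $d+1$ \cite{AIK}, so the sheaves on it form a stack of dimension $d$. Thus $c\geq\binom k2+1\geq k$, and $c+2d-1\geq k^2+1$.
\end{proof}

\subsection{Bounding the destabilized sheaves}
For the rest of the section, $\bv=(r,mH,-a)$ and $k$ satisfy
\begin{equation}\label{hyp}
m\geq1,\qquad r\geq k\geq1,\qquad r\geq(k-1)m,\qquad a\geq4(k-1).
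\end{equation}

\begin{proposition}\label{lost}
The locus $\B^k_X(\bv)\setminus\M_0(\bv)$ has codimension greater than $k(k+a)$ in $\M_X(\bv)$.
\end{proposition}
\begin{proof}
Take an admissible decomposition with a vertex, with terms $\bv_i=(r_i,m_iH,-a_i)$ for $1\leq i\leq s$. Take $k_i\geq0$ with sum $k$ and $\B_0^{k_i}(\bv_i)\neq\emptyset$, and let $c_i$ be as in Lemma \ref{lastdim}. By Proposition \ref{reduction}, it suffices to show that
\[
C:=\sum_{i<j}\langle\bv_i,\bv_j\rangle-(m-1)+\sum_ic_i>k(k+a).
\]

Let $R_p$, $M_p$ and $K_p$ be the sums of the first $p$ of the $r_i$, $m_i$ and $k_i$. The quantity $R_p-\frac rmM_p$ vanishes for $p=0,s$ and is positive at the vertices. Between consecutive such indices it is an affine function of $M_p$. So for $1\leq p<s$,
\begin{equation}\label{ranks}
R_p>\tfrac rmM_p,\qquad\text{and hence}\qquad R_p\geq k+(k-1)(M_p-1).
\end{equation}
The ratios $a_i/m_i$ are nondecreasing. They are not all equal, because $A>0$ in the proof of Lemma \ref{combinatorics}. So $a_s/m_s>a/m\geq0$. Let $q<s$ be the number of indices with $a_i\leq0$.

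Write
\[
\sum_{i<j}\langle\bv_i,\bv_j\rangle=\sum_{i<j}(dm_im_j+r_ia_j)+\sum_iT_i,\qquad T_i=\sum_{j>i}(dm_im_j+r_ja_i).
\]
In the first sum, the terms with $j\leq q$ are nonnegative. This is clear if $r_i\leq0$. If $r_i>0$, then $r_ia_j\geq r_ia_im_j/m_i\geq-dm_im_j$ because $\bv_i^2\geq0$. Since $dM_{s-1}m_s\geq d(m-1)$ and $m\geq2$, we get
\begin{equation}\label{C}
C\geq d-1+\sum_{j>q}R_{j-1}a_j+\sum_i(T_i+c_i).
\end{equation}
We estimate $T_i$ according to the sign of $a_i$.
\begin{enumerate}
\item[(i)] If $a_i>0$, then $T_i\geq a_i(k-K_i)$, strictly if $i=1$. Indeed, Lemma \ref{lastdim}(2) gives $r_ja_i\geq k_ja_i-dm_j^2a_i/a_j$ for $j>i$. Moreover $a_i/a_j\leq m_i/m_j$, strictly if $(i,j)=(1,s)$.
\item[(ii)] If $a_i=0$, then $T_i=dm_i(m-M_i)\geq dm_i$.
\item[(iii)] If $a_i<0$, then $T_i>0$. Indeed, \eqref{ranks} and $\bv_1^2\geq0$ give
\[
0<-a_i/m_i\leq-a_1/m_1\leq dm_1/r_1<dm/r.
\]
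Also $r-R_i<\frac rm(m-M_i)$. Hence $-a_i(r-R_i)<dm_i(m-M_i)$.
\end{enumerate}

\emph{Case 1: $M_q\geq2$.} By \eqref{ranks} and \eqref{C},
\[
C\geq(2k-1)(a-a_1)+\sum_{i\leq q}T_i.
\]
If $k\geq2$, this gives $C>(2k-1)a\geq ka+4(k-1)^2\geq k(k+a)$. If $k=1$ and $a_1<0$, then (iii) gives $C>a+1$. If $k=1$ and $a_1=0$, then (ii) gives $C\geq a+M_q>a+1$.

\emph{Case 2: $M_q\leq1$.} Now $a_j>0$ for $j\geq2$, and $m_1=1$ if $a_1\leq0$. When $a_i\neq0$, Lemma \ref{lastdim}(1) together with (i) or (iii) gives
\[
T_i+c_i\geq k_i^2+a_i(k-K_{i-1}),
\]
strictly if $i=1$. When $a_1=0$, Lemma \ref{lastdim}(3) and (ii) give $d-1+T_1+c_1>k_1^2$. In either case, \eqref{C} yields
\[
C>k(k+a)+\sum_{j\geq2}(R_{j-1}-K_{j-1})a_j-2\sum_{i<j}k_ik_j.
\]
The terms of the first sum are nonnegative by \eqref{ranks}. It remains to show that its last term is at least $2\sum_{i<j}k_ik_j$. We may assume that at least two of the $k_i$ are nonzero, so that $k\geq2$ and all $k_i\leq k-1$.

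If $s=2$, then $R_1-K_1\geq k_2+(k-1)(m_1-1)\geq m_1k_2$, and $m_1a_2\geq am_1m_2/m\geq a/2$. So the last term is at least $k_2a/2\geq2k_1k_2$.

If $s\geq3$, put $M=M_{s-1}\geq2$. Then
\[
(M-1)a_s\geq\frac{a(M-1)m_s}{M+m_s}\geq\frac a3>k-1,
\]
so the integer $(M-1)a_s$ is at least $k$. By \eqref{ranks}, the last term is at least $k(k-1)\geq k^2-\sum k_i^2$, as required.
\end{proof}

\subsection{Completing the argument}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
If $a=0$, then $k=1\leq b(\bv)$. If $a>0$, then \eqref{hyp} gives $k\leq a$ and $\bv^2\geq2ak=2aN(k,a)$, so again $k\leq b(\bv)$. Thus $\B^k_X(\bv)\neq\emptyset$ by Theorem \ref{main1}.

The stack $\M_X(\bv)$ is irreducible of dimension $\bv^2+1$, and its sheaves have no $H^2$. So $\B^k_X(\bv)$ is determinantal, and each of its components has codimension at most $k(k+a)$. By Proposition \ref{lost}, the open subset $\B^k_X(\bv)\cap\M_0(\bv)$ is dense in $\B^k_X(\bv)$. It is also open in $\B^k_0(\bv)$, which we now describe on $\hat X$.

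If $a=0$, then $\B^1_0(\bv)$ consists of the one-dimensional sheaves whose support contains the origin. A general translate of any such sheaf misses the origin. So the codimension is at least $1$, and we are done.

Let $a>0$, and stratify $\B^k_0(\bv)$ by socle sequences. By \eqref{stratum}, a stratum has codimension at least $\gamma-\delta+1$. Suppose that $\delta\geq2$. Then $m\geq2$, and $\delta$ divides $N-r=dm^2/a>0$. Since $\gamma>aN$, we get
\[
\gamma-\delta+1>a(r+\delta)-\delta+1\geq a(r+1)\geq k(k+a).
\]
The last inequality is clear for $k=1$. For $k\geq2$ it follows from $r\geq2(k-1)$ and $a\geq4(k-1)$. If $\delta=1$, then \eqref{gamma} and $k\leq a$ show that the codimension exceeds $k(k+a)$ unless the socle sequence is $(k,0,0,\dots)$.

This remaining stratum is open in a $\mathrm{Gr}(k,a)$-bundle over the stack of $\mu$-semistable sheaves of class $\bu=(a,m\hat H,k-r)$ which are locally free at the origin. Note that $\bu^2\geq2m^2$. We claim that those which are not Gieseker semistable form a locus of dimension at most $\bu^2$. Let $\bu_i$ be the classes of their Harder-Narasimhan factors, with $c_1(\bu_i)=m_i\hat H$. All have the same $\mu$, so $(\bu_i/m_i-\bu_j/m_j)^2=0$ and $\sum\bu_i^2/m_i=\bu^2/m$. Therefore
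\[
\sum_{i<j}\langle\bu_i,\bu_j\rangle=\frac12\sum_i(m-m_i)\frac{\bu_i^2}{m_i}\geq\frac{\bu^2}{2m}\geq m.
\]
Counting filtrations as in Proposition \ref{reduction}, the locus has dimension at most $\sum(\bu_i^2+m_i)+\sum_{i<j}\langle\bu_i,\bu_j\rangle\leq\bu^2$. This proves the claim.

Thus, apart from a subset of codimension greater than $k(k+a)$, the locus $\B^k_X(\bv)$ is open in a Grassmann bundle over an open subset of $\M_{\hat X}(\bu)$. By Theorem \ref{sheaves}(3), it is irreducible of codimension $k(k+a)$.

Finally, $\bu=(a,0,-1)e^\eta$ with $a\geq2$ would give $a\mid m$ and $\bu^2=2a<2m^2$. So the general member of $\M_{\hat X}(\bu)$ is $\mu$-stable. Hence $\Phi[1](E)$ is $\mu$-stable for general $E\in\B^k_X(\bv)$. Suppose that such an $E$ had a proper subsheaf with the same reduced Hilbert polynomial. This subsheaf and the quotient would have classes proportional to $\bv$, so both would be $\sigma_t$-semistable for small $t$. By Theorem \ref{FM}, this contradicts the stability of $\Phi[1](E)$. Hence $E$ is stable.
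\end{proof}

\section{Examples and Sharpness}\label{examples}

\begin{example}\label{ex1}
Let $\NS(X)=\ZZ H$ with $H^2=2d$, and let $\bv=(r,(rn+1)H,\chi)$ with $r,n\geq1$ and $\chi<0$. The decomposition
\[
\bv=(r,rnH,rdn^2)+(0,H,\chi-rdn^2)
\]
is admissible, so $\B^k_X(\bv)\neq\emptyset$ for $k=rdn^2$. On the other hand, $b(\bv)=r$ for $\chi\ll0$.
\end{example}

\begin{example}
Terms with $\chi=0$ can matter even when $\chi(\bv)\neq0$. Suppose that $H^2=2d\geq6$ and that $X$ contains an elliptic curve $C$ with $C\cdot H=1$. Let $\bv=(1,H,d-1)$, the class of $I_p(H)$. Then $b(\bv)=d-1$, but the admissible decomposition $(1,H-C,d-1)+(0,C,0)$ gives $d$ sections. This recovers the base points of $|H|$.
\end{example}

We finish by showing that the bound on the slope in Theorem \ref{main2}(1) cannot be relaxed.

\begin{proposition}\label{sharp}
Let $\NS(X)=\ZZ H$ with $H^2=2d$. Suppose that $2\leq k\leq\min\{r,d\}$ and $r<(k-1)m$. Then for $a\gg0$ the locus $\B^k_X(r,mH,-a)$ has a component of codimension at most $(k-1)a+c$, where $c$ is independent of $a$.
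\end{proposition}
\begin{proof}
Note that $m\geq2$. We measure slopes in multiples of $H$. Choose $k$ independent sections of $\Oc_X(H)$, and let $F$ be the cokernel of $\Oc_X(-H)\to\Oc_X^{k}$. The sections have no common curve, so $F$ is torsion-free of class $(k-1,H,-d)$, and $h^0(F)\geq k$. Since $F$ is globally generated and $\Hom(F,\Oc_X)=0$, every nonzero torsion-free quotient of $F$ has positive degree. So $F$ is $\mu$-stable.

We first embed $F$ in a $\mu$-stable sheaf $E_0$ with rank $r$ and $c_1=mH$. Let $W=F\oplus\Oc_X^{r-k+1}$, and let $C$ be a smooth curve of class $(m-1)H$ along which $W$ is locally free. For a line subbundle $L\subset W(C)|_C$, let $E_0\subset W(C)$ be the preimage of $L$.

Suppose that $S\subset E_0$ is a saturated subsheaf of smaller rank and slope at least $m/r$. Then $S\not\subset W$, because subsheaves of $W$ have slope at most $1/(k-1)<m/r$. So $S_1=S\cap W$ is a saturated subsheaf of $W$ with $c_1(S_1)=c_1(S)-C$. Since $S\subset S_1(C)$, the line bundle $L$ lies in the proper subbundle of $W(C)|_C$ spanned generically by $S_1(C)$.

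By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the possible $S_1$ lie in a bounded family independent of $L$. Hence sufficiently many general points of the projectivization of $W(C)|_C$ do not all lie in any one of these subbundles. If we choose $L$ through such points, then $E_0$ is $\mu$-stable.

Now let $a\gg0$ and $\bv=(r,mH,-a)$. The kernel $E$ of a map from $E_0$ onto a quotient of $E_0/F$ of suitable finite length is $\mu$-stable, has class $\bv$, and contains $F$. Since $\Ext^2(F,E)=\Hom(E,F)^*=0$, the stack of pairs $(E_1,\phi)$ with $E_1\in\M_X(\bv)$ and $\phi\in\Hom(F,E_1)$ has dimension at least $\dim\M_X(\bv)+\chi(F,E)$ at the inclusion $F\subset E$. Near this point $\phi$ is injective, so $h^0(E_1)\geq k$. Also $\hom(F,E_1)\leq\hom(F,E)\leq\hom(F,E_0)$ there. Thus $\B^k_X(\bv)$ has a component of codimension at most
\[
\hom(F,E_0)-\chi(F,E)=(k-1)a+2dm+rd+\hom(F,E_0).\qedhere
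\]
\end{proof}

\begin{thebibliography}{KLM}
\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.
\bibitem[BL]{BL} A. Bayer, C. Li, \emph{Brill-Noether theory for curves on generic abelian surfaces}, Pure Appl. Math. Q. 13 (2017), arXiv:1704.03546.
\bibitem[Br]{Br} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem[Ch]{Ch} J. Chien, \emph{Codimension of Brill-Noether loci on abelian surfaces and the first Segre invariant}, arXiv:2610.24251.
\bibitem[CHN]{CHN} I. Coskun, J. Huizenga, H. Nuer, \emph{The Brill-Noether theory of the moduli spaces of sheaves on surfaces}, Contemp. Math. 803 (2024).
\bibitem[CNY]{CNY} I. Coskun, H. Nuer, K. Yoshioka, \emph{Weak Brill-Noether on abelian surfaces}, arXiv:2408.06095.
\bibitem[DS]{DS} T. Dedieu, E. Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. 61 (2017), arXiv:1410.4221.
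\bibitem[FL]{FL} S. Feyzbakhsh, C. Li, \emph{Higher rank Clifford indices of curves on a K3 surface}, Selecta Math. 27 (2021).
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[KLM]{KLM} A. L. Knutsen, M. Lelli-Chiesa, G. Mongardi, \emph{Severi varieties and Brill-Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. 749 (2019), arXiv:1503.04465.
\bibitem[KY]{KY} K. Kurihara, K. Yoshioka, \emph{Holomorphic vector bundles on non-algebraic tori of dimension 2}, Manuscripta Math. 126 (2008).
\bibitem[La]{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).
\bibitem[Ma]{Ma} C. Martinez, \emph{Duality, Bridgeland wall-crossing and flips of secant varieties}, Internat. J. Math. 28 (2017).
\bibitem[MYY]{MYY} H. Minamide, S. Yanagida, K. Yoshioka, \emph{The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces}, J. Reine Angew. Math. 735 (2018).
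\bibitem[Mu]{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).
\bibitem[NY]{NY} H. Nuer, K. Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, Adv. Math. 372 (2020).
\bibitem[Pa]{Pa} G. Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. 13 (2000).
\bibitem[To]{To} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).
\bibitem[YY]{YY} S. Yanagida, K. Yoshioka, \emph{Bridgeland's stabilities on abelian surfaces}, Math. Z. 276 (2014).
\bibitem[Y1]{Y1} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
\bibitem[Y2]{Y2} K. Yoshioka, \emph{Twisted stability and Fourier-Mukai transform I}, Compositio Math. 138 (2003).
\bibitem[Y3]{Y3} K. Yoshioka, \emph{Preservation of stability under the Fourier-Mukai transform whose kernel is the Poincar\'e line bundle}, arXiv:2506.17567.
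\end{thebibliography}

\end{document}
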